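\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title{Rational characters and the rank\\ of soluble $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible character is called rational if all its values are rational numbers. Jaikin-Zapirain and Tent conjectured that the rank of a finite $2$-group is bounded in terms of the number $q$ of its rational irreducible characters. We prove this for groups of any fixed derived length, with a bound polynomial in $\log q$. In particular, a soluble pro-$2$ group with finitely many rational irreducible characters is $2$-adic analytic. With no assumption on the derived length, we show that every subgroup of index $2^k$ can be generated by $3k+\log_2q$ elements. The full conjecture is not settled here, but it is reduced to pro-$2$ groups of subgroup growth type $n^{\log n}$.
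\end{abstract}
\maketitle

\section{Introduction}

An irreducible complex character of a finite group is \emph{rational} if all its values belong to $\mathbb Q$. We write $d(H)$ for the minimum number of generators of a group $H$. The \emph{rank} $\rk G$ of a finite group $G$ is the maximum of $d(H)$ over its subgroups. Jaikin-Zapirain and Tent \cite[Section~10, Conjecture~2]{jt} conjectured that the rank of a finite $2$-group is bounded in terms of the number of its rational irreducible characters. They proved the corresponding statement for real-valued characters \cite[Section~2]{jt}. Before that, Isaacs, Navarro, and Sangroniz \cite{ins} had shown that the $2$-groups with exactly five rational irreducible characters are the dihedral, semidihedral, and generalized quaternion groups. We confirm the conjecture for groups of any given derived length. All logarithms in the paper are to base~$2$.

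\begin{theorem}\label{t-main}
If a finite $2$-group $G$ of derived length $l\geq 1$ has $q$ rational irreducible characters, then
$$
\rk G\leq (12\log q)^{3^{l-1}}.
$$
\end{theorem}

We have not been able to remove the dependence on $l$, so the conjecture itself remains open. Theorem~\ref{t-main} follows by induction from the next result, which involves no condition on the derived length.

\begin{theorem}\label{t-normal}
Let $G$ be a finite $2$-group with at most $q$ rational irreducible characters. Let $N\ne 1$ be a normal subgroup such that $\rk (G/N)\leq r$, where $r$ is a positive integer. Then the number $n=d(N)$ satisfies
\begin{equation}\label{e-main}
n\leq \log q+2r\lceil \log n\rceil+r^2(2+\lceil \log r\rceil)^2.
\end{equation}
In particular, $d(N)\leq 2\log q+30r^3$.
\end{theorem}

For fixed $r$, the error term of order $\log n$ in \eqref{e-main} cannot be replaced by a smaller one; see Remark~\ref{r-sharp}.

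The real case is easier for the following reason. By Brauer's permutation lemma, a finite group has as many real-valued irreducible characters as real conjugacy classes. This number therefore bounds the number of classes of involutions in every quotient, and a bound for the rank follows. As pointed out in \cite{jt}, the same equality is not available for rational characters of $2$-groups, where the relevant Galois group is not cyclic. We count the solutions of certain equations in place of conjugacy classes. This gives the following restriction on arbitrary finite $2$-groups.

\begin{theorem}\label{t-gen}
Let $G$ be a finite $2$-group with at most $q$ rational irreducible characters, and let $H$ be a subgroup of index $2^k$. Then
\begin{itemize}
\item[(a)] $d(H)\leq 3k+\log q$;
\item[(b)] $d(H)\leq 2k+\log q$ if $H$ is normal in $G$.
\end{itemize}
\end{theorem}

By a character of a pro-$2$ group we mean a character of one of its finite continuous quotients. The conjecture is equivalent to the statement that a pro-$2$ group with finitely many rational irreducible characters has finite rank, that is, is $2$-adic analytic (Lemma~\ref{l-equiv}). Our results give the following information about such groups.

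\begin{corollary}\label{c-pro}
Let $G$ be a pro-$2$ group with only finitely many rational irreducible characters.
\begin{itemize}
\item[(a)] If $G$ has a finite series of closed normal subgroups each factor of which is abelian, periodic, or Engel, then $G$ has finite rank. In particular, this holds if $G$ is soluble.
\item[(b)] In any case, $G$ has at most $n^{(3/2+o(1))\log n}$ open subgroups of index~$n$.
\end{itemize}
\end{corollary}

Shalev \cite{sha} proved that a pro-$2$ group has finite rank if, for some $c<1/8$ and all large $n$, it has at most $n^{c\log n}$ open subgroups of index $n$. So by part~(b) a counterexample to the conjecture must have the slowest type of subgroup growth that is possible for a pro-$2$ group of infinite rank.

The proof has two steps. First we express the number of solutions of the equations $x_1^2\cdots x_s^2u^{-5}u^v=1$ as a sum over the rational characters. This is an instance of the classical method of Frobenius and Schur. The equations are of the same kind as the defining relations of Demushkin groups, for which character sums of this type were used by Yamagishi \cite{yam} to count Galois extensions of local fields. Comparing the number of solutions in $G$ with the number in a subgroup gives Theorem~\ref{t-gen}. Then we pass to an elementary abelian normal subgroup of rank $n$ whose quotient has rank at most $r$. It is central in a normal subgroup of index at most $(2n)^r$, and the theory of powerful groups of Lubotzky and Mann \cite{lm} shows that this subgroup needs almost $n$ generators.

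\section{Preliminaries}

We write $\Irr(G)$ for the set of irreducible complex characters of $G$, and $\Irr_{\mathbb Q}(G)$ for the set of rational ones. Since characters of a quotient are also characters of the group, the number $|\Irr_{\mathbb Q}(G)|$ does not increase on passing to a quotient.

We denote by $G^m$ the subgroup generated by the $m$th powers. In a finite $2$-group the Frattini subgroup $\Phi(G)$ is equal to $G^2$, so $H\leq G$ implies $\Phi(H)\leq\Phi(G)$. We put $\Phi^0(G)=G$ and $\Phi^{j+1}(G)=\Phi(\Phi^j(G))$. The rational linear characters of $G$ are precisely the characters of $G/\Phi(G)$, and there are $2^{d(G)}$ of them. In particular,
\begin{equation}\label{e-d}
d(G)\leq \log |\Irr_{\mathbb Q}(G)|.
\end{equation}

\begin{lemma}\label{l-act}
Suppose that a finite $2$-group $Q$ acts linearly on a vector space $V$ over $\mathbb F_2$ of dimension at most $2^j$. Then $\Phi^j(Q)$ acts trivially on $V$.
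\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $\mathbb F_2Q$. All composition factors of $V$ are trivial, so $VI^{2^j}=0$. Each set $Q\cap (1+I^m)$ is a subgroup, and $g^2-1=(g-1)^2$ for $g\in Q$. Hence $\Phi^i(Q)\subseteq 1+I^{2^i}$ by induction on $i$, and the result follows.
\end{proof}

A finite $2$-group $P$ is \emph{powerful} if $[P,P]\leq P^4$. We need two results of Lubotzky and Mann.

\begin{theorem}[{\cite{lm}; see \cite[Theorems~2.9 and 2.13]{ddms}}]\label{t-lm}
\leavevmode
\begin{itemize}
\item[(a)] If $P$ is a powerful finite $2$-group, then $\rk P=d(P)$.
\item[(b)] A finite $2$-group of rank at most $r$, where $r\geq 1$, has a powerful characteristic subgroup of index at most $2^{r(1+\lceil\log r\rceil)}$.
\end{itemize}
\end{theorem}

For a positive integer $r$, put
$$
m(r)=r(2+\lceil\log r\rceil).
$$
Note that $(2+\lceil\log r\rceil)^2\leq 6r$, so that
\begin{equation}\label{e-m}
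m(r)^2\leq 6r^3.
\end{equation}
The next lemma is a version of the bound in \cite{lm} for the rank of the Schur multiplier. We give a proof of the exact form that we use.

\begin{lemma}\label{l-central}
Let $H$ be a finite $2$-group with an elementary abelian central subgroup $Z$ such that $\rk(H/Z)\leq r$, where $r\geq 1$. Then
$$
d(H)\geq d(Z)-m(r)^2.
$$
\end{lemma}

\begin{proof}
The group $Z/(Z\cap \Phi(H))$ embeds in $H/\Phi(H)$, so it is enough to prove that $d(Z\cap\Phi(H))\leq m(r)^2$. Since $Z$ is central and of exponent dividing $2$, we have $\Phi(YZ)=\Phi(Y)$ for every subgroup $Y$ of $H$.

By Theorem~\ref{t-lm}(b), the group $H/Z$ has a powerful normal subgroup $P/Z$ of index at most $2^{m(r)-r}$. Choose $x_1,\dots ,x_r$ generating $P$ modulo $Z$, and let $E=\langle x_1,\dots ,x_r\rangle$. Then $P=EZ$ and $\Phi(P)=\Phi(E)\leq E$.

The group $E/(E\cap Z)$ is powerful. Hence for $i<j$ there are elements $z_{ij}\in E\cap Z$ such that $[x_i,x_j]\in E^4z_{ij}$. Let $Z_0$ be the subgroup generated by all the $z_{ij}$. Then $E/E^4Z_0$ is abelian, which means that $E/Z_0$ is powerful. By Theorem~\ref{t-lm}(a) its rank is at most $r$. Therefore
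\begin{equation}\label{e-first}
d(Z\cap\Phi(P))\leq d(Z\cap E)\leq \frac{r(r-1)}2+r=\frac{r(r+1)}2.
\end{equation}

Now let a bar denote images in $\bar H=H/\Phi(P)$. Since $|P:Z\Phi(P)|\leq 2^r$, the group $\bar H/\bar Z$ has order $2^t$ with $t\leq m(r)$. It has a power-commutator presentation with $t$ generators and $t(t+1)/2$ relations. Choose preimages of these generators in $\bar H$, and let $Y$ be the subgroup that they generate. Then $Y\cap\bar Z$ is the normal closure in $Y$ of the values of the relators. These values are central, so they generate $Y\cap \bar Z$. As $\bar H=Y\bar Z$, we have $\Phi(\bar H)=\Phi(Y)\leq Y$, and hence
\begin{equation}\label{e-second}
d(\bar Z\cap\Phi(\bar H))\leq \frac{m(r)(m(r)+1)}2.
\end{equation}

The natural map from $Z\cap\Phi(H)$ to $\bar Z\cap\Phi(\bar H)$ has kernel $Z\cap\Phi(P)$. Thus $d(Z\cap\Phi(H))$ is at most the sum of the right-hand sides of \eqref{e-first} and \eqref{e-second}. This sum is at most $m(r)^2$, because $r+1\leq m(r)$.
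\end{proof}

\section{Equations and rational characters}

For a finite group $G$ and a positive integer $s$, let $\nu_s(G)$ be the number of tuples $(x_1,\dots ,x_s,u,v)$ of elements of $G$ on which the word
$$
w_s=x_1^2\cdots x_s^2\,u^{-5}v^{-1}uv
$$
takes the value $1$. Recall that the Frobenius--Schur indicator
$$
\varepsilon(\chi)=\frac1{|G|}\sum_{x\in G}\chi(x^2)
$$
of $\chi\in\Irr(G)$ is $\pm1$ if $\chi$ is real-valued, and is $0$ otherwise \cite[Ch.~4]{isa}.

\begin{proposition}\label{pr-count}
For every finite $2$-group $G$ and every $s\geq 1$,
$$
\nu_s(G)=|G|^{s+1}\sum_{\chi\in\Irr_{\mathbb Q}(G)}\left(\frac{\varepsilon(\chi)}{\chi(1)}\right)^s.
$$
\end{proposition}

\begin{proof}
Let $\chi\in\Irr(G)$ be afforded by a representation $\rho$. Since $5$ is coprime to $|G|$, the function $\chi^{(5)}(g)=\chi(g^5)$ is a Galois conjugate of $\chi$, and so is an irreducible character. By orthogonality, the number
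$$
\delta(\chi)=\frac1{|G|}\sum_{u\in G}\chi(u)\chi(u^{-5})
$$
is $1$ if $\chi^{(5)}=\chi$, and is $0$ otherwise. The group of units modulo a power of $2$ is generated by $-1$ and $5$. Hence $\chi$ is rational if and only if it is real-valued and $\chi^{(5)}=\chi$. In other words,
\begin{equation}\label{e-rat}
\chi\in\Irr_{\mathbb Q}(G)\quad\text{if and only if}\quad \varepsilon(\chi)\delta(\chi)\ne 0.
\end{equation}

By Schur's lemma, a matrix commuting with $\rho(G)$ is scalar, and the scalar is found by taking the trace. Writing $\mathbf 1$ for the identity matrix, we obtain
$$
\frac1{|G|}\sum_{x\in G}\rho(x^2)=\frac{\varepsilon(\chi)}{\chi(1)}\mathbf 1,
\qquad
\frac1{|G|}\sum_{v\in G}\rho(v^{-1}uv)=\frac{\chi(u)}{\chi(1)}\mathbf 1,
$$
and then
$$
\frac1{|G|^2}\sum_{u,v\in G}\rho(u^{-5}v^{-1}uv)
=\frac1{|G|}\sum_{u\in G}\frac{\chi(u)}{\chi(1)}\rho(u^{-5})
=\frac{\delta(\chi)}{\chi(1)^2}\mathbf 1.
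$$
The factors $x_1^2,\dots ,x_s^2$ and $u^{-5}v^{-1}uv$ of $w_s$ involve disjoint sets of variables. So the average of $\rho(w_s)$ over all tuples is the product of the corresponding averages. Taking the trace, we find that the average of $\chi(w_s)$ is $\varepsilon(\chi)^s\delta(\chi)/\chi(1)^{s+1}$.

The characteristic function of the identity element is $|G|^{-1}\sum_{\chi}\chi(1)\chi$. Summing its values at $w_s$ over all $|G|^{s+2}$ tuples gives
$$
\nu_s(G)=|G|^{s+1}\sum_{\chi\in\Irr(G)}\frac{\varepsilon(\chi)^s\delta(\chi)}{\chi(1)^s}.
$$
The result now follows from \eqref{e-rat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-gen}]
(a) For $s=2$, every term of the sum in Proposition~\ref{pr-count} is equal to $\chi(1)^{-2}$, so it is positive and at most $1$. This gives $\nu_2(G)\leq q|G|^3$. Applying the proposition to $H$ and keeping only the $2^{d(H)}$ rational linear characters, we get $\nu_2(H)\geq 2^{d(H)}|H|^3$. Every solution in $H$ is a solution in $G$, and therefore
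$$
2^{d(H)}|H|^3\leq\nu_2(H)\leq\nu_2(G)\leq q|G|^3.
$$
Hence $d(H)\leq 3k+\log q$.

(b) If $H$ is normal, then so is $\Phi(H)$. Passing to $G/\Phi(H)$, we may assume that $H$ is elementary abelian. Then $w_1$ takes the value $1$ on every triple of elements of $H$. By Proposition~\ref{pr-count} with $s=1$,
$$
|H|^3\leq \nu_1(G)\leq q|G|^2.
$$
Hence $2^{d(H)}=|H|\leq q|G:H|^2$, as required.
\end{proof}

\section{Finite $2$-groups}

\begin{proof}[Proof of Theorem~\ref{t-normal}]
Passing to $G/\Phi(N)$, we may assume that $N$ is elementary abelian of order $2^n$. Then $Q=G/N$ acts linearly on $N$. Let $j=\lceil\log n\rceil$, and let $H$ be the inverse image of $\Phi^j(Q)$ in $G$.

Each factor $\Phi^i(Q)/\Phi^{i+1}(Q)$ has order at most $2^r$. So $H$ is a normal subgroup of index at most $2^{rj}$. By Lemma~\ref{l-act} the subgroup $N$ is central in $H$, and we also have $\rk(H/N)\leq r$. Lemma~\ref{l-central} and Theorem~\ref{t-gen}(b) now give
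$$
n-m(r)^2\leq d(H)\leq 2rj+\log q,
$$
which is \eqref{e-main}.

For the last assertion, apply the inequality $\log y\leq y$ with $y=n/(4r)$. It yields
$$
2r\lceil\log n\rceil\leq \frac n2+2r(3+\log r)\leq \frac n2+3m(r).
$$
We substitute this into \eqref{e-main}. Using $m(r)\geq 2$ and \eqref{e-m}, we obtain
\begin{equation*}
n\leq 2\log q+6m(r)+2m(r)^2\leq 2\log q+5m(r)^2\leq 2\log q+30r^3.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Since $G\ne 1$, we have $q\geq 2$. Put
$$
t_i=\frac16(12\log q)^{3^{i-1}},
$$
so that $t_1=2\log q\geq 2$ and $t_{i+1}=36t_i^3$. We show by induction that $\rk(G/G^{(i)})\leq t_i$ for $1\leq i\leq l$, where $G^{(i)}$ is the $i$th term of the derived series.

For $i=1$ this follows from \eqref{e-d}. Suppose that it holds for some $i<l$. The group $G^{(i)}/G^{(i+1)}$ is abelian, so its rank is at most $d(G^{(i)})$. By Theorem~\ref{t-normal} applied to $N=G^{(i)}$,
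$$
\rk(G/G^{(i+1)})\leq t_i+2\log q+30t_i^3\leq 36t_i^3=t_{i+1}.
$$
The case $i=l$ proves the theorem.
\end{proof}

The same induction allows factors of bounded exponent.

\begin{corollary}\label{c-exp}
Let $G$ be a finite $2$-group with $q$ rational irreducible characters. Suppose that $G$ has a series of normal subgroups of length $l$ in which every factor is abelian or has exponent dividing $e$. Then $\rk G$ is bounded in terms of $q$, $l$, and $e$.
\end{corollary}

\begin{proof}
Let $N/M$ be a factor of the series, and suppose that $\rk(G/N)$ has already been bounded. Then $d(N)$ is bounded by Theorem~\ref{t-normal}. If $N/M$ is abelian, its rank is at most $d(N)$. Otherwise its order is bounded in terms of $d(N)$ and $e$ by Zelmanov's solution of the restricted Burnside problem for $2$-groups \cite{ze91}. In both cases $\rk(G/M)$ is bounded.
\end{proof}

\begin{remark}\label{r-sharp}
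Let $n$ be a power of $2$, and let $G=C_2\wr C_n$ with base group $N$. Then $d(N)=n$ and $G/N$ is cyclic. The number of $G$-orbits on $\Irr(N)$ is at most $2^n/n+2^{n/2}\leq 2^{n+1}/n$. Every $\lambda\in\Irr(N)$ extends to a character with values $\pm 1$ of its inertia group, which is cyclic modulo $N$. By Clifford theory at most two rational irreducible characters lie over each orbit. Thus $q=|\Irr_{\mathbb Q}(G)|\leq 2^{n+2}/n$, that is,
$$
n\geq \log q+\log n-2.
$$
So a term of order $\log n$ is needed in \eqref{e-main} already for $r=1$.
\end{remark}

\section{Pro-$2$ groups}

In this section subgroups are closed and generation is topological. We first check that nothing is lost by passing to pro-$2$ groups.

\begin{lemma}\label{l-equiv}
The following statements are equivalent.
\begin{itemize}
\item[(a)] The rank of a finite $2$-group is bounded in terms of the number of its rational irreducible characters.
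\item[(b)] Every pro-$2$ group with finitely many rational irreducible characters has finite rank.
\end{itemize}
\end{lemma}

\begin{proof}
The rank of a pro-$2$ group is the supremum of the ranks of its finite continuous quotients, so (a) implies (b).

For the converse, we first note that a finite $2$-group $P$ is powerful if $P/\Phi^2(P)$ is powerful. To see this, we may assume that $P^4=1$, so that $P'\leq\Phi^2(P)$. The subgroup $P^2$ is generated by elements of order at most $2$. Hence
$$
P'\leq \Phi(P^2)=[P^2,P^2]\leq (P')^2[P',P],
$$
which forces $P'=1$.

Now suppose that (b) holds and that $G_1,G_2,\dots$ are finite $2$-groups with $|\Irr_{\mathbb Q}(G_i)|\leq q$ and $\rk G_i\to\infty$. By \eqref{e-d}, for each $k$ there are only finitely many isomorphism types among the groups $G_i/\Phi^k(G_i)$. By K\H onig's lemma there is a finitely generated pro-$2$ group $G$ such that, for every $k$, we have $G/\Phi^k(G)\cong G_i/\Phi^k(G_i)$ for infinitely many $i$.

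The group $G$ has at most $q$ rational irreducible characters, so it has finite rank. It therefore has a powerful open normal subgroup $P$ \cite[Theorem~3.10]{ddms}. Choose $a$ such that $\Phi^a(G)\leq P$. For each of the infinitely many $i$ with $G_i/\Phi^{a+2}(G_i)\cong G/\Phi^{a+2}(G)$, let $P_i$ be the normal subgroup of $G_i$ corresponding to $P$. Then $\Phi^a(G_i)\leq P_i$, whence $\Phi^{a+2}(G_i)\leq\Phi^2(P_i)$. It follows that $P_i/\Phi^2(P_i)\cong P/\Phi^2(P)$. So $P_i$ is powerful and $d(P_i)=d(P)$. By Theorem~\ref{t-lm}(a),
$$
\rk G_i\leq d(P)+\log|G:P|
$$
for infinitely many $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-pro}]
Let $q$ be the number of rational irreducible characters of $G$.

(a) Let $N/M$ be a factor of the series, and suppose that $G/N$ is already known to have finite rank. Theorem~\ref{t-normal} bounds $d(NU/U)$ independently of the open normal subgroup $U$ of $G$. Hence $N$ is finitely generated, and so is $N/M$.

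A finitely generated periodic pro-$2$ group is finite by a theorem of Zelmanov \cite{ze92}. A finitely generated Engel pro-$2$ group is nilpotent by a theorem of Wilson and Zelmanov \cite{wz}. Thus in all cases $N/M$ is a finitely generated nilpotent pro-$2$ group, and so it has finite rank. Then $G/M$ has finite rank, and the result follows by induction along the series.

(b) Theorem~\ref{t-gen}(a), applied to the finite continuous quotients of $G$, shows that every open subgroup of index $2^i$ has at most $3i+\log q$ generators. Such a subgroup therefore has fewer than $q2^{3i}$ open subgroups of index $2$. Every open subgroup of index $2^k$ is reached from $G$ by $k$ steps of index $2$. Hence the number of open subgroups of index $n=2^k$ is at most
\begin{equation*}
\prod_{i=0}^{k-1}q2^{3i}=q^k2^{3k(k-1)/2}\leq n^{\log q+(3/2)\log n}.\qedhere
\end{equation*}
\end{proof}

\end{document}
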